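\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\coll}{\mathrm{Coll}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\case}[1]{\medskip\noindent\underline{(Case #1)}}

\begin{document}

\title{Maximal eventually different families and cofinitary groups in generalized Baire space}
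\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in the generalized Solovay model for $\omega_1$ no maximal eventually different family in $\omega_1^{\omega_1}$ is analytic.
We then remove the inaccessible cardinal: relative to $\ZFC$, it is consistent that no regular uncountable cardinal $\mu$ carries an analytic maximal eventually different family.
A $\mu$-Borel one does exist when $\mu=\mu^{<\mu}$ has the tree property.
In contrast, we construct in $\ZFC$ a $\mu$-Borel maximal cofinitary group for every uncountable $\mu=\mu^{<\mu}$.
This answers two questions of Horowitz and Shelah, the second under the usual hypothesis $\mu^{<\mu}=\mu$.
\end{abstract}

\section{Introduction}

Mathias \cite{mathias} proved that an infinite maximal almost disjoint (mad) family of subsets of $\omega$ is never analytic.
Two close relatives of mad families behave differently.
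Horowitz and Shelah constructed a Borel maximal eventually different family \cite{HSmed} and a Borel maximal cofinitary group \cite{HSmcg}.
The first construction was simplified and improved by Schrittesser \cite{schrittesser}, and the second by Mejak and Schrittesser \cite{mejak}.

These notions extend to a regular uncountable cardinal $\mu$ if ``finite'' is replaced by ``of size less than $\mu$''.
Starting from a supercompact cardinal, Horowitz and Shelah obtained a model with no analytic $\mu$-mad family for some $\mu$ \cite{HSkappa}, and later a model of $\mathsf{ZF}+\mathsf{DC}_\mu$ with no $\mu$-mad family at all \cite{HSnon}.
In \cite{HSkappa} they asked whether $\ZFC$ proves, for every or at least for some regular uncountable $\mu$, that there is a $\mu$-Borel maximal eventually different family (Question 4) and that there is a $\mu$-Borel maximal cofinitary group (Question 5).
They also asked this for restricted classes of cardinals, such as successor cardinals and inaccessible cardinals which are not Mahlo.
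We know of no earlier result on either question.

In this paper we show that Question 4 has a negative answer.
After an inaccessible cardinal is L\'evy collapsed to $\omega_2$, there is no analytic maximal eventually different family on $\omega_1$ (Theorem \ref{thm:levy}).
A cofinality preserving extension of a model of $\GCH$ gives the same conclusion for all regular uncountable cardinals at once (Theorem \ref{thm:global}).
Two positive results show the limits of these theorems.
If $\mu^{<\mu}=\mu$, then some maximal eventually different family is the union of an analytic set and a co-analytic set.
If moreover $\mu$ has the tree property, for instance if $\mu$ is weakly compact, then some such family is $\mu$-Borel (Theorem \ref{thm:tp}).

One step of our argument parallels the proof of the perfect set dichotomy in the generalized Solovay model by Sakai and Tanno \cite{ST}, which builds on work of Schlicht \cite{schlicht}.
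They distinguish two cases for a name: either its evaluations below some condition are all equivalent, or it yields a perfect set of inequivalent evaluations.
Since a quotient of a closed forcing need not be closed, they evaluate names only in \emph{nice} intermediate models, over which the final model is again a closed extension.
We use two similar cases for analytic sets, and in the second one we put the failure of closure to work.
Along the perfect set we place a generic Suslin tree $T$, added over an intermediate model $W$.
Maximality passes down to the nice model $W[T]$.
Eventual difference passes up from $W$ to the extension of $W[T]$ by a branch of $T$, although that extension is not closed over $W[T]$.
These two facts turn out to be incompatible.

For groups this obstruction can be overcome, and Question 5 has a positive answer: for every uncountable $\mu$ with $\mu^{<\mu}=\mu$ there is a $\mu$-Borel maximal cofinitary group (Theorem \ref{thm:mcg}).
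As in \cite{HSmcg}, we start from a free group of permutations and modify its generators on sparse sets.
The new step rests on Kurepa's observation that the square of a Suslin tree has large antichains.
Where Suslin trees prevent a generator from agreeing often with a given permutation, we arrange instead that the two commute at many points.
The hypothesis $\mu^{<\mu}=\mu$ is the standard one in generalized descriptive set theory, and we do not treat cardinals at which it fails.

The generalized Solovay model for $\omega_1$ refers to the following setting.
\begin{itemize}
\item[$(\ast)$] $\kappa$ is inaccessible in $V$, and $G$ is $\coll(\omega_1,{<}\kappa)$-generic over $V$.
\end{itemize}
The model itself is an inner model of $V[G]$ with the same subsets of $\omega_1$, so for analytic sets it makes no difference to work in $V[G]$.

\section{Preliminaries}\label{sec:prelim}

We fix notation and collect the facts that we need.
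Unless stated otherwise, $\mu$ is an uncountable cardinal with $\mu^{<\mu}=\mu$. In particular $\mu$ is regular.
The length of a sequence $t$ is $|t|$.
Two sequences are \emph{compatible} if one is an initial segment of the other.

Functions $f,g\in\mu^\mu$ are \emph{eventually different} if they agree at fewer than $\mu$ points.
A set $A\subseteq\mu^\mu$ is \emph{eventually different} if its members are pairwise so.
It is \emph{maximal} if, in addition, no $z\in\mu^\mu$ is eventually different from all members of $A$.
A group of permutations of $\mu$ is \emph{cofinitary} if each element other than the identity has fewer than $\mu$ fixed points.
It is \emph{maximal} if no larger group of permutations of $\mu$ is cofinitary.

The \emph{$\mu$-Borel} subsets of $\mu^\mu$ are generated from the sets $\{f\mid t\subseteq f\}$, $t\in\mu^{<\mu}$, by complements and unions of length $\mu$.
A \emph{tree on $\mu\times\mu$} is a set $U$ of pairs of sequences from $\mu^{<\mu}$ of equal length which is closed under restriction.
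We let $[U]$ be the set of its branches of length $\mu$, and
\[ \pr[U]=\{a\in\mu^\mu\mid \exists w\ (a,w)\in[U]\}. \]
Sets of this form are \emph{analytic}, and their complements are \emph{co-analytic}.
Every $\mu$-Borel set is analytic \cite{FHK}.
In a forcing extension, $\pr[U]$ is always computed anew.

\begin{lemma}\label{lem:borel}
Let $\varphi$ be a first order sentence and $R_0,\dots,R_k\subseteq\mathcal{H}_\mu$.
Then $\{f\in\mu^\mu\mid(\mathcal{H}_\mu,\in,f,R_0,\dots,R_k)\models\varphi\}$ is $\mu$-Borel.
\end{lemma}

\begin{proof}
Use induction on formulas with parameters. Atomic formulas define clopen sets, and quantifiers give unions and intersections of length $|\mathcal{H}_\mu|=\mu$.
\end{proof}

Next we turn to forcing.
Consider the game in which two players build a decreasing sequence $\langle p_\xi\mid\xi<\mu\rangle$ in a poset $\bQ$, starting with $p_0=1_\bQ$.
Player I moves at odd stages, and II moves at even stages, including limit stages.
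$\bQ$ is \emph{$\mu$-strategically closed} if II has a strategy which always allows the play to continue.
In that case $\bQ$ adds no sequences of ordinals of length less than $\mu$, and the intersection of fewer than $\mu$ dense open sets is dense.

The following is an instance of a well-known absoluteness result; see \cite{luecke}.

\begin{fact}\label{fact:abs}
Let $\bQ$ be $\mu$-strategically closed, $U$ a tree on $\mu\times\mu$ and $z\in\mu^\mu$.
Each of the following holds in $V$ if and only if it holds in the extensions of $V$ by $\bQ$.
\begin{enumerate}
\item $\pr[U]$ is eventually different.
\item $z$ is eventually different from every member of $\pr[U]$.
\end{enumerate}
\end{fact}

\begin{proof}
If a condition forces that a tree of height $\mu$ from $V$ has a cofinal branch, let I decide longer and longer parts of that branch while II follows a winning strategy. This produces a cofinal branch in $V$.
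The failure of (1) or (2) amounts to the existence of a cofinal branch through such a tree.
For (1), the branch lists two elements of $[U]$, a point where their first coordinates differ, and an increasing $\mu$-sequence of points where they agree. The case of (2) is similar.
\end{proof}

We also use the following standard facts; see \cite{cummings}.

\begin{fact}\label{fact:forcing}\
\begin{enumerate}
\item Assume $\CH$, and let $\kappa$ be inaccessible. If $\bS$ is a nonatomic $\sigma$-closed poset of size $\aleph_1$, then $\bS\times\coll(\omega_1,{<}\kappa)$ is forcing equivalent to $\coll(\omega_1,{<}\kappa)$.
\item An iteration of $\mu$-strategically closed posets with supports of size less than $\mu$ is $\mu$-strategically closed, and so is its quotient by any initial part.
\item Assume $\GCH$. Consider an Easton support iteration along the regular uncountable cardinals whose iterand at $\mu$ is $\mu$-strategically closed, is $\mu^+$-c.c., and has a dense subset of size $\mu^+$.
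It preserves $\ZFC$, $\GCH$ and cofinalities, and so do its initial parts. The stages above $\mu$ add no subsets of $\mu$.
\end{enumerate}
\end{fact}

\section{Eventually different families in generalized Solovay model}\label{sec:levy}

The aim of this section is the following theorem.
We prove its two ingredients for arbitrary $\mu$, since they are used again in \S\ref{sec:global}.

\begin{theorem}\label{thm:levy}
Assume $(\ast)$. In $V[G]$, no maximal eventually different family in $\omega_1^{\omega_1}$ is analytic.
\end{theorem}

\subsection{Evaluations of names}

\begin{definition}
Let $U$ be a tree on $\mu\times\mu$.
A \emph{perfect embedding into $U$} is a family $\langle(e_t,w_t)\mid t\in2^{<\mu}\rangle$ of nodes of $U$ such that for all $t,t'\in 2^{<\mu}$:
\begin{enumerate}
\item if $t\subseteq t'$, then $e_t\subseteq e_{t'}$ and $w_t\subseteq w_{t'}$;
\item $|e_t|\geq|t|$;
\item $e_{t\cat0}$ and $e_{t\cat1}$ are incompatible.
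\end{enumerate}
\end{definition}

The next lemma parallels the case distinction of \cite{ST}.
For analytic sets, statements of this kind already appear in \cite{luecke}.

\begin{lemma}\label{lem:dich}
Let $\bQ$ be $\mu$-strategically closed and $U$ a tree on $\mu\times\mu$.
Then $\bQ$ forces $\pr[U]\subseteq V$, or there is a perfect embedding into $U$.
\end{lemma}

\begin{proof}
Consider triples $(q,\dot a,\dot w)$ with $q\Vdash(\dot a,\dot w)\in[\check U]$. For $p\leq q$ let
\[ \Eval(p,\dot a)=\{u\in\mu^{<\mu}\mid\text{some $p'\leq p$ forces $\check u\subseteq\dot a$}\}. \]

\case{I} For every triple there is $p\leq q$ such that the members of $\Eval(p,\dot a)$ are pairwise compatible.

\medskip
Such a $p$ forces $\dot a$ to be the union of $\Eval(p,\dot a)$, which lies in $V$.
By density, $\bQ$ forces $\pr[U]\subseteq V$.

\case{II} There is a triple such that $\Eval(p,\dot a)$ has two incompatible members for every $p\leq q$.

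\medskip
Fix a winning strategy of II for $\bQ$ below $q$.
We choose $p_t$ and $(e_t,w_t)$ for $t\in2^{<\mu}$ so that $p_t$ forces $e_t\subseteq\dot a$ and $w_t\subseteq\dot w$, and so that along each branch the $p_t$ are the moves of II in a play following the strategy.
Start with $q$ and the empty sequences.

Given $p_t$, find $\gamma>|e_t|$ and $p^0,p^1\leq p_t$ which decide $(\dot a\rs\gamma,\dot w\rs\gamma)$ and give different values to $\dot a\rs\gamma$.
Let $(e_{t\cat i},w_{t\cat i})$ be the value given by $p^i$, and let $p_{t\cat i}$ be the answer of II to $p^i$.
If $|t|$ is a limit ordinal, let $p_t$ be the move of II, and let $e_t$ and $w_t$ be the unions of the earlier sequences.
Then $p_t$ forces that $(e_t,w_t)$ is a proper initial segment of $(\dot a,\dot w)$, so $(e_t,w_t)\in U$.
The result is a perfect embedding.
\end{proof}

\subsection{Suslin tree along a perfect set}

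By a \emph{$\mu$-Suslin tree} we mean a nonempty downward closed $T\subseteq2^{<\mu}$ such that each node has both immediate successors in $T$, each node has extensions in $T$ of every greater length, and each antichain has size less than $\mu$.
Such a tree has no branch of length $\mu$, because the nodes splitting off the branch would form a large antichain.

Let $\bS_\mu$ be the following poset, which goes back to Jech \cite{jech}.
A condition is a nonempty downward closed $S\subseteq2^{\leq\alpha}$, for some $\alpha<\mu$, with the following properties:
$|S|<\mu$, every node extends to a node of length $\alpha$ (a \emph{top node}), and every other node has both immediate successors in $S$.
The order is end-extension.
The union of the generic filter is denoted by $T$, and we identify it with that filter.
Part (3) of the next lemma is a variant of an observation of Kunen \cite{kunen}.

\begin{lemma}\label{lem:suslin}\
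\begin{enumerate}
\item $\bS_\mu$ has size $\mu$, and it is nonatomic, $\sigma$-closed and $\mu$-strategically closed.
\item $T$ is a $\mu$-Suslin tree in $V[T]$.
\item $\bS_\mu*\dot T$ has a $\mu$-strategically closed dense subset.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the union of a strictly decreasing $\omega$-sequence of conditions, each node lies on a cofinal branch.
Adding one such branch for each node as a top node gives a lower bound.
There are different ways to do this, so $\bS_\mu$ is nonatomic. Its size is $\mu^{<\mu}=\mu$.

We describe a strategy of II.
With each of her moves $S_\xi$ she records a map $\pi_\xi$ sending every $t\in S_\xi$ to a top node extending $t$, in such a way that $\pi_\eta(t)\subseteq\pi_\xi(t)$ whenever $\eta<\xi$ is an earlier turn of hers and $t\in S_\eta$.
At a successor turn she adds one level to the last move of I and extends the recorded nodes.
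At a limit turn she takes the union of the earlier moves and adds $\bigcup_\eta\pi_\eta(t)$ as a top node for each $t$ in that union.

(2) The strategy shows that conditions of arbitrarily large height are dense, so only the antichains need attention.
Suppose $S_0$ forces that $\dot X$ is a maximal antichain of $\dot T$.
By (1) there is a strictly decreasing sequence $\langle S_n\mid n<\omega\rangle$ such that every $t\in S_n$ is compatible with some $u\in S_{n+1}$ which $S_{n+1}$ forces into $\dot X$.
For each $t\in\bigcup_nS_n$ choose a cofinal branch through $t$ and such a $u$, and add these branches as top nodes.
The resulting condition $S_\omega$ forces that each of its top nodes extends a member of $\dot X$. Hence it forces $\dot X\subseteq S_\omega$.

(3) The pairs $(S,\check t)$ with $t$ a top node of $S$ are dense.
On them II plays as in (1), except that at a limit turn she also adds the union of the second coordinates as a top node, and plays it as her second coordinate.
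\end{proof}

\begin{prop}\label{prop:kill}
Let $W$ be a model of $\ZFC+\mu^{<\mu}=\mu$.
Suppose that, in $W$, $\pr[U]$ is eventually different and there is a perfect embedding into $U$.
Let $T$ be $\bS_\mu$-generic over $W$.
Then in $W[T]$ some $z\in\mu^\mu$ is eventually different from every member of $\pr[U]$.
\end{prop}

\begin{proof}
Let $\langle(e_t,w_t)\mid t\in2^{<\mu}\rangle\in W$ be a perfect embedding into $U$.
We work in $W[T]$.
For each $\alpha<\mu$ choose $t_\alpha\in T$ of length $\alpha+1$, and put
\[ z(\alpha)=e_{t_\alpha}(\alpha). \]
Assume for a contradiction that some $a\in\pr[U]$ agrees with $z$ at $\mu$ many points.
Let $X=\{t_\alpha\mid a(\alpha)=z(\alpha)\}$.

\begin{claim}\label{claim:dense}
There is $t^*\in T$ such that every extension of $t^*$ in $T$ has an extension in $X$.
\end{claim}

\noindent\textit{Proof of Claim}.
Otherwise the nodes with no extension in $X$ are dense in $T$, so they include a maximal antichain $Y$.
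Since $|Y|<\mu$, some member of $X$ is longer than all members of $Y$.
It then extends a member of $Y$, which is impossible.
\hfill$\square$(Claim \ref{claim:dense})

\medskip
Let $b\in2^\mu$ be a branch of $T$ through $t^*$ which is generic over $W[T]$.
In $W[T][b]$ let $a_b=\bigcup_{\alpha<\mu}e_{b\rs\alpha}$.
Then $a_b\in\pr[U]$, as witnessed by $\bigcup_{\alpha<\mu}w_{b\rs\alpha}$.
By Claim \ref{claim:dense} and genericity, there are unboundedly many $\alpha$ with $t_\alpha\in X$ and $t_\alpha\subseteq b$.
For each of them,
\[ a_b(\alpha)=e_{t_\alpha}(\alpha)=z(\alpha)=a(\alpha). \]
By Lemma \ref{lem:suslin} (3) and Fact \ref{fact:abs}, applied over $W$, the set $\pr[U]$ is eventually different in $W[T][b]$.
Therefore $a_b=a$.
But then $b=\bigcup\{t\mid e_t\subseteq a\}$ belongs to $W[T]$, where $T$ has no branch of length $\mu$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:levy}}.
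Let $\mu=\omega_1$, and suppose that $A=\pr[U]$ is eventually different in $V[G]$.
By the $\kappa$-c.c.\ there is an initial part of the collapse whose extension $W$ contains $U$ and satisfies $\CH$.
Then $V[G]$ is an extension of $W$ by $\coll(\omega_1,{<}\kappa)$, and $\pr[U]$ is eventually different in $W$.
We apply Lemma \ref{lem:dich} in $W$ to this forcing.

If $A\subseteq W$, then $|A|\leq\aleph_1$ in $V[G]$.
So one function is eventually above all members of $A$, and $A$ is not maximal.

Otherwise $W$ contains a perfect embedding into $U$.
By Lemma \ref{lem:suslin} (1) and Fact \ref{fact:forcing} (1) we can write $V[G]=W[T][G']$, where $T$ is $\bS_{\omega_1}$-generic over $W$ and $G'$ is $\coll(\omega_1,{<}\kappa)$-generic over $W[T]$.
Thus $T$ is nice in the sense of \cite{ST}.
Take $z\in W[T]$ as in Proposition \ref{prop:kill}.
By Fact \ref{fact:abs}, $z$ is eventually different from all members of $A$ in $V[G]$.
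\hfill$\square$

\section{Generalization to all regular cardinals}\label{sec:global}

The inaccessible cardinal was used in the case $A\subseteq W$, to obtain a function dominating $W$.
Here we add such functions directly.
We also add the Suslin trees directly, since in general $\bS_\mu$ is not $\mu$-closed.

Let $\bD_\mu$ be $\mu$-Hechler forcing.
Its conditions are pairs $(u,f)\in\mu^{<\mu}\times\mu^\mu$, and $(u',f')\leq(u,f)$ if $u\subseteq u'$, $f\leq f'$ pointwise, and $u'(\alpha)>f(\alpha)$ for $|u|\leq\alpha<|u'|$.
A decreasing sequence $(u_i,f_i)$ of length less than $\mu$ has the lower bound $(\bigcup_iu_i,\sup_if_i)$.
The generic function is eventually above every function of the ground model.

Let $\bP^\mu$ be the iteration of length $\mu^+$, with supports of size less than $\mu$, which uses $\bS_\mu$ at even stages and $\bD_\mu$ at odd stages.
By Fact \ref{fact:forcing} (2) it is $\mu$-strategically closed.In particular $\bS_\mu$ and $\mu^{<\mu}$ are the same at all stages.

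\begin{lemma}\label{lem:cc}
$\bP^\mu$ is $\mu^+$-c.c. If $2^\mu=\mu^+$, then it has a dense subset of size $\mu^+$.
\end{lemma}

\begin{proof}
The \emph{stem} of $S\in\bS_\mu$ is $S$ itself, and the stem of $(u,f)\in\bD_\mu$ is $u$.
Call $p\in\bP^\mu$ \emph{determined} if $p\rs\eta$ decides the stem of $p(\eta)$ for every $\eta$ in the support of $p$.
We check that the determined conditions are dense.

Given $p_0$, use strategic closure to choose $p_0\geq p_1\geq\cdots$ such that $p_{n+1}\rs\eta$ decides the stem of $p_n(\eta)$ for all $\eta$ in the support of $p_n$.
Fix in $V$ a function which assigns a lower bound to each decreasing $\omega$-sequence in $\bS_\mu$.
Define a lower bound $p$ of the $p_n$ coordinatewise on the union of their supports, using this function at even coordinates and the lower bound described above at odd ones.
The stem of $p(\eta)$ is computed in $V$ from the stems of the $p_n(\eta)$, so $p$ is determined.

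There are only $\mu$ stems, and $\mu^{<\mu}=\mu$.
By the $\Delta$-system lemma, among any $\mu^+$ determined conditions there are two with the same stems on the intersection of their supports. These two are compatible.
The last assertion follows by counting nice names along the iteration.
\end{proof}

\begin{theorem}\label{thm:local}
$\bP^\mu$ forces that no maximal eventually different family in $\mu^\mu$ is analytic.
\end{theorem}

\begin{proof}
Let $K$ be $\bP^\mu$-generic over $V$, and suppose that $A=\pr[U]$ is eventually different in $V[K]$.
By Lemma \ref{lem:cc} there is an even $\xi<\mu^+$ such that $U$ belongs to the model $W$ obtained from the stages below $\xi$.
Apply Lemma \ref{lem:dich} in $W$ to the rest of the iteration.

If $A\subseteq W$, then the function added at stage $\xi+1$ is eventually different from all members of $A$.
Otherwise $W$ contains a perfect embedding into $U$.
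Let $T$ be the tree added at stage $\xi$, and take $z\in W[T]$ as in Proposition \ref{prop:kill}.
By Fact \ref{fact:forcing} (2) and Fact \ref{fact:abs}, $z$ is eventually different from all members of $A$ in $V[K]$.
\end{proof}

\begin{theorem}\label{thm:global}
Assume $\GCH$.
There is a class forcing extension preserving $\ZFC$, $\GCH$ and cofinalities in which, for every regular uncountable $\mu$, no maximal eventually different family in $\mu^\mu$ is analytic. In particular, none is $\mu$-Borel.
\end{theorem}

\begin{proof}
Iterate with Easton support, forcing with $\bP^\mu$ at each regular uncountable $\mu$.
By Lemma \ref{lem:cc}, Fact \ref{fact:forcing} (3) applies.
The conclusion for $\mu$ holds just after stage $\mu$ by Theorem \ref{thm:local}.
It depends only on $\mathcal{P}(\mu)$, so it persists.
\end{proof}

This answers Question 4 of \cite{HSkappa} negatively.
Since cofinalities and $\GCH$ are preserved, it also does so for successor cardinals and for inaccessible non-Mahlo cardinals.

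\section{Definable eventually different families}\label{sec:tp}

In this section we adapt the construction of \cite{HSmed,schrittesser}, with the tree property in place of Ramsey's theorem.
Recall that $\mu$ has the \emph{tree property} if every tree of height $\mu$ whose levels have size less than $\mu$ has a cofinal branch.

\begin{theorem}\label{thm:tp}
Let $\mu=\mu^{<\mu}$ be uncountable.
\begin{enumerate}
\item Some maximal eventually different family in $\mu^\mu$ is the union of an analytic set and a co-analytic set.
\item If $\mu$ has the tree property, then some such family is $\mu$-Borel.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a bijection $\#\colon\mu^{<\mu}\to\mu$. For $f\in\mu^\mu$ let
\[ k_f(\xi)=\#(f\rs\xi),\qquad B(f)=\{2\cdot\#(f\rs\alpha)\mid\alpha<\mu\}. \]
If $f\neq g$, then $k_f$ and $k_g$ are eventually different, and $|B(f)\cap B(g)|<\mu$.
We shall choose $C(f)\subseteq B(f)$ so that one of the following holds.
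\begin{itemize}
\item[(a)] $|C(f)|=\mu$, and for every $g$ the function $f\rs C(f)$ agrees with $k_g$ at fewer than $\mu$ points.
\item[(b)] $C(f)=\emptyset$, and for some $g$ the function $f\rs B(f)$ agrees with $k_g$ at $\mu$ many points.
\end{itemize}
Let $m_f$ be equal to $f$ on $C(f)$ and to $k_f$ elsewhere, and let $A=\{m_f\mid f\in\mu^\mu\}$.

For $f\neq g$, the functions $m_f$ and $m_g$ agree at fewer than $\mu$ points in each of the four pieces determined by $C(f)$ and $C(g)$. So $A$ is eventually different.
In case (a), $f$ agrees with $m_f$ on $C(f)$.
In case (b), $f$ agrees with $m_g$ at $\mu$ many points, because $B(f)\cap C(g)$ is empty if $g=f$ and has size less than $\mu$ otherwise.
So $A$ is maximal.
Note that $f$ is first order definable from the values of $m_f$ at odd ordinals.

For (1), let $C(f)=\emptyset$ if there is a $g$ as in (b), and let $C(f)=B(f)$ otherwise.
The existence of such a $g$ is an analytic condition on $f$.
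Hence the $m_f$ of the first kind form an analytic set, and the others form a co-analytic set.

For (2), write $f(\xi)=\#(t_\xi)$.
If $|t_\xi|\neq\xi$ for $\mu$ many $\xi\in B(f)$, let $C(f)$ be the set of these $\xi$. Then (a) holds.
Otherwise $N=\{t_\xi\mid\xi\in B(f),\ |t_\xi|=\xi\}$ is a tree of size $\mu$ under inclusion.
If some level of the tree $N$ has size $\mu$, let $C(f)$ be the set of lengths of the nodes in the first such level.
These nodes are pairwise incompatible, so (a) holds.
In the remaining case $N$ has height $\mu$ and small levels, so it has a cofinal branch.
The union $g$ of this branch witnesses (b), and we let $C(f)=\emptyset$.
The set $C(f)$ is first order definable over $(\mathcal{H}_\mu,\in,f,\#)$, so $A$ is $\mu$-Borel by Lemma \ref{lem:borel}.
\end{proof}

Part (2) applies to weakly compact cardinals.
By Magidor and Shelah \cite{MS}, it also applies to the successor of a singular limit of strongly compact cardinals.

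\section{Borel maximal cofinitary groups}\label{sec:mcg}

In this section we prove the following, with no assumption on trees.

\begin{theorem}\label{thm:mcg}
Let $\mu=\mu^{<\mu}$ be uncountable.
Then there is a $\mu$-Borel maximal cofinitary group of permutations of $\mu$.
\end{theorem}

Graphs may have loops and parallel edges, and these count as cycles.
The \emph{Schreier graph} of a family of permutations $\langle h_c\mid c\in F\rangle$ has one edge from $v$ to $h_c(v)$ for each point $v$ and each $c\in F$.
If this graph has no cycles, then no nonempty reduced word in the $h_c$ has a fixed point.

\subsection{Action of a free group}

Consider finite sequences
\[ v=\langle s,(t_0,\epsilon_0),\dots,(t_{n-1},\epsilon_{n-1})\rangle \]
with $s,t_i\in\mu^{<\mu}$ and $\epsilon_i\in\{1,-1\}$.
We call the $t_i$ the \emph{labels} of $v$, the $\epsilon_i$ its \emph{signs}, and $\lev(v)=|s|$ its \emph{level}.
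Fix an injection $\ell$ from these sequences into $\mu$ such that $\ell(v)$ exceeds $|s|$ and every $|t_i|$.

Let $\Omega$ be the least set which contains $r_s=\langle s\rangle$ for all $s\in\mu^{<\mu}$ and is closed under the following rule.
If $v\in\Omega$, $|t|=\ell(v)$, and $v$ does not end with a pair $(t',-\epsilon)$ such that $t'\subseteq t$, then $v\cat(t,\epsilon)\in\Omega$.
The \emph{block} $\Omega_s$ consists of the members of $\Omega$ which begin with $s$.
Their labels are all longer than $s$.
We identify $\Omega$ with $\mu$ by a fixed bijection, so that a permutation of $\Omega$ is also an element of $\mu^\mu$.

For $c\in\mu^\mu$ and $\epsilon=\pm1$, define $h_c^\epsilon(v)$ as follows.
If $v$ ends with a pair $(t',-\epsilon)$ such that $t'\subseteq c$, delete that pair.
Otherwise append $(c\rs\ell(v),\epsilon)$.
The rule defining $\Omega$ ensures that $h_c=h_c^1$ and $h_c^{-1}$ are mutually inverse permutations of $\Omega$. They preserve every block.
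For a word $w=c_{n-1}^{\epsilon_{n-1}}\cdots c_0^{\epsilon_0}$ we write $h_w=h_{c_{n-1}}^{\epsilon_{n-1}}\cdots h_{c_0}^{\epsilon_0}$.

Let $F\subseteq\mu^\mu$ be finite.
An \emph{$F$-orbit} is an orbit of the group generated by $\{h_c\mid c\in F\}$, and $[v]_F$ is the $F$-orbit of $v$. It is countable.
We say that $\gamma<\mu$ \emph{separates} $F$ if the members of $F$ have distinct restrictions to $\gamma$.

\begin{lemma}\label{lem:base}
Suppose that $\gamma$ separates the finite set $F$, and let $w=c_{n-1}^{\epsilon_{n-1}}\cdots c_0^{\epsilon_0}$ be a word with letters from $F$.
\begin{enumerate}
\item Fewer than $\mu$ many $F$-orbits contain a cycle of the Schreier graph of $\langle h_c\mid c\in F\rangle$.
\item Every label of a member of $[r_s]_F$ is an initial segment of a member of $F$.
\item If $v\in\Omega_s$ has signs $\epsilon_0,\dots,\epsilon_{n-1}$ and labels $t_i\subseteq c_i$, then $v=h_w(r_s)$.
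\item If $w$ is reduced and $|s|\geq\gamma$, then $h_w(r_s)$ has signs $\epsilon_0,\dots,\epsilon_{n-1}$ and labels $t_i\subseteq c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every edge joins some $v$ to some $v\cat(t,\epsilon)$, and the number of edges between these two points is the number of $c\in F$ extending $t$.
So a cycle must contain a point $v$ with $\ell(v)<\gamma$. There are fewer than $\mu$ such points.

(2) The stated property of labels is preserved by $h_c^{\pm1}$ for $c\in F$.

(3), (4) In the computation of $h_w(r_s)$, a first deletion at step $i$ would require $\epsilon_i=-\epsilon_{i-1}$ and $t_{i-1}\subseteq c_i$.
In (3) this would give $t_{i-1}\subseteq t_i$, contrary to $v\in\Omega$.
In (4) it would give $c_i=c_{i-1}$, since $|t_{i-1}|>\gamma$, and $w$ would not be reduced.
\end{proof}

\subsection{Modification of the generators}

Fix pairwise disjoint stationary sets $D_s\subseteq\mu$ for $s\in\mu^{<\mu}$, with $\min D_s>|s|$.

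To each $z\in\mu^\mu$ we attach a set $L_z$ of pairs $(u,v)$ of points of $\Omega$, called \emph{links}.
It is empty unless $z$ is a permutation of $\Omega$.
For a permutation $z$ and $\beta<\mu$ let
\[ x_\beta=r_{z\rs\beta},\qquad y_\beta=z(x_\beta),\qquad O=\{\beta<\mu\mid y_\beta\in\Omega_{z\rs\beta}\}. \]
The dependence on $z$ is suppressed in this notation.
We define $L_z$ by the first of the following cases that applies.

\case{I} For some $\gamma$ there are $\mu$ many $\beta$ with $\lev(y_\beta)<\gamma$.

\medskip
Take the least such $\gamma$.
The links are the pairs $(x_\beta,y_\beta)$ with $\lev(y_\beta)<\gamma\leq\beta$.

\case{II} For some $\gamma$ the following set has size $\mu$:
\[ R_\gamma=\{t\rs\gamma\mid\text{$t$ is a label of $y_\beta$ for some $\beta\in O\setminus\gamma$}\}. \]

Take the least such $\gamma$.
For $\beta\in O\setminus\gamma$, the pair $(x_\beta,y_\beta)$ is a link if $y_\beta$ has a label $t$ such that $t\rs\gamma\neq z\rs\gamma$ and no smaller ordinal in $O\setminus\gamma$ contributes $t\rs\gamma$ to $R_\gamma$.

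\case{III} There are $\mu$ many active ordinals. Here $\sigma$ is \emph{active} if there is $\beta\in D_{z\rs\sigma}\setminus O$ with $\lev(y_\beta)\geq\beta$.

\medskip
For active $\sigma$ let $\beta(\sigma)$ be the least such $\beta$.
The pair $(x_{\beta(\sigma)},y_{\beta(\sigma)})$ is a link if $\lev(y_{\beta(\sigma')})<\sigma$ for all active $\sigma'<\sigma$.
This holds for the first active ordinal at or above any closure point of $\sigma\mapsto\lev(y_{\beta(\sigma)})$.
Different links use disjoint sets of levels.

\case{IV} For every $\gamma$ there is a $\gamma$-fork.
Here a \emph{$\gamma$-fork} is a pair $\beta<\beta'$ in $O\setminus\gamma$ such that $y_\beta$ has a label $t$ and $y_{\beta'}$ has a label $t'$ which are incompatible and satisfy $t\rs\gamma=t'\rs\gamma$.

\medskip
Let $(\beta_\gamma,\beta'_\gamma)$ be the lexicographically least $\gamma$-fork.
Let $C$ be the set of $\gamma$ such that $\beta'_{\gamma'}<\gamma$ for all $\gamma'<\gamma$. It is unbounded and contains $0$.
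The links are
\[ (x_{\beta_\gamma},x_{\beta'_\gamma})\ \text{ for }\gamma\in C,\qquad(y_{\beta_\gamma},y_{\beta'_\gamma})\ \text{ for }\gamma\in C\setminus\{0\}. \]
Note that $y_{\beta_\gamma}\neq x_{\beta_\gamma}$ and $y_{\beta'_\gamma}\neq x_{\beta'_\gamma}$, since $y_{\beta_\gamma}$ and $y_{\beta'_\gamma}$ have labels.

\case{V} Otherwise $L_z=\emptyset$.

\medskip
In Cases I--IV there are $\mu$ many links.
To a link $(u,v)\in L_z$ we associate the transposition of $u$ and $h_z^{-1}(v)$.
Inspection of the cases shows that these two points are distinct, and that different links in $L_z$ give disjoint transpositions.
Let $\tau_z$ be the product of these transpositions, and put
\[ g_z=h_z\circ\tau_z. \]
Thus $g_z(u)=v$ for every $(u,v)\in L_z$.
Define $g_w$ for words $w$ in the same way as $h_w$, and let $H$ be the group generated by $\{g_z\mid z\in\mu^\mu\}$.

We say that $c$ \emph{touches} a block if some link in $L_c$ has an end in it.
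On a block which $c$ does not touch, $g_c$ agrees with $h_c$.

\begin{lemma}\label{lem:touch}
Let $c\in\mu^\mu$.
\begin{enumerate}
\item For all sufficiently large $\beta$, $c$ touches at most two blocks of level $\beta$.
\item The set of $\beta$ such that $c$ touches a block of level $\beta$ other than $\Omega_{c\rs\beta}$ is nonstationary.
\end{enumerate}
\end{lemma}

\begin{proof}
In Cases II and IV, $c$ touches only blocks $\Omega_{c\rs\beta}$. In Case I the same holds at levels $\geq\gamma$.
In Case III each level is used by at most one link, which gives (1).
In that case the map $\lev(y_{\beta(\sigma)})\mapsto\sigma$, defined for those $\sigma$ which yield links, is injective and regressive. This gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:mcg}}

The theorem follows from the next three lemmas.

\begin{lemma}\label{lem:cofinitary}
If $w$ is a nonempty reduced word, then $g_w$ has fewer than $\mu$ fixed points.
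Hence $H$ is cofinitary.
\end{lemma}

\begin{proof}
Let $F$ be the set of letters of $w$, and write $[v]$ for $[v]_F$.
Choose a nonzero $\delta<\mu$ which separates $F$ and is at least the ordinal $\gamma$ of Case I or II for each member of $F$ in one of these cases.
From the sets $L_z$, $z\in F$, we discard the following links:
\begin{itemize}
\item in Cases I and II, those with $\beta<\delta$;
\item in Case II, also those with $y_\beta\in[x_\beta]$;
\item in Case III, those with $\sigma<\delta$;
\item in Case IV, those with $\gamma<\delta$.
\end{itemize}
There are only finitely many links of the second kind.
Indeed, by Lemma \ref{lem:base} (2), each of them is the first to contribute some $c\rs\gamma$, $c\in F$, to $R_\gamma$.
So fewer than $\mu$ links are discarded.
Let $\Lambda$ be the graph on the set of $F$-orbits with one edge between $[u]$ and $[v]$ for each $z\in F$ and each remaining $(u,v)\in L_z$.

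\begin{claim}\label{claim:acyclic}
$\Lambda$ has no cycles.
\end{claim}

\noindent\textit{Proof of Claim}.
We orient each edge by naming one end as its tail and the other as its head.
In Cases I--III the tail of $(x_\beta,y_\beta)$ is $[x_\beta]$.

In Case IV let $(\beta,\beta')=(\beta_\gamma,\beta'_\gamma)$ with $\gamma\geq\delta$.
We cannot have both $y_\beta\in[x_\beta]$ and $y_{\beta'}\in[x_{\beta'}]$.
Otherwise, by Lemma \ref{lem:base} (2), the labels $t$ and $t'$ of the fork would extend to members of $F$.
These members agree below $\delta$, so they are equal, whereas $t$ and $t'$ are incompatible.
Let the tail of $(x_\beta,x_{\beta'})$ be $[x_\beta]$.
Let the tail of $(y_\beta,y_{\beta'})$ be $[y_\beta]$ if $[y_\beta]\neq[x_\beta]$.
Otherwise let it be $[y_{\beta'}]$, which then differs from $[x_{\beta'}]$.

Every tail of a link from $L_z$ lies in a block $\Omega_{z\rs\beta}$ with $\beta\geq\delta$, and different $z\in F$ give different blocks.
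It follows that each orbit is the tail of at most one edge.
Hence any cycle of $\Lambda$ is a directed cycle.
In particular, the head of each of its edges is a tail.

A link from Case I has its head at a level below $\delta$, where there are no tails.
A link from Case II has head $[y_\beta]\neq[x_\beta]$ in $\Omega_{z\rs\beta}$, where the only tail is $[x_\beta]$.
So these links lie on no cycle.

In Case IV the head $[x_{\beta'}]$ of the first link is not a tail, so the first link lies on no cycle.
If the second link has tail $[y_\beta]$, then its head is in $\Omega_{z\rs\beta'}$, which contains no tail.
If it has tail $[y_{\beta'}]$, then its head is $[x_\beta]$, and a directed cycle would have to continue with the first link.

Thus a cycle consists of links from Case III.
Along such links the level does not decrease, so all tails on the cycle have the same level $\beta$.
There is at most one $s$ with $\beta\in D_s$.
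Since $s=z\rs\sigma$ with $\sigma\geq\delta$, the ordinal $\beta$ determines both $z\in F$ and $\sigma$.
So the cycle is a loop.
This is impossible, because $\beta\notin O$.
\hfill$\square$(Claim \ref{claim:acyclic})

\medskip
Let $Z$ be the union of the $F$-orbits which contain a cycle.
Then $|Z|<\mu$ by Lemma \ref{lem:base} (1).
We also discard the links with an end in $Z$, of which there are fewer than $\mu$.
For $c\in F$ define $g'_c$ like $g_c$, using only the remaining links.
Then $\Omega\setminus Z$ is invariant under each $g'_c$.

\begin{claim}\label{claim:forest}
The Schreier graph of $\langle g'_c\mid c\in F\rangle$ has no cycles in $\Omega\setminus Z$.
\end{claim}

\noindent\textit{Proof of Claim}.
A cycle would already be present after finitely many of the transpositions have been applied.
So it suffices to apply finitely many of them one at a time, starting from the forest given by the $h_c$ on $\Omega\setminus Z$, and to check that the graph remains a forest.

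At each step, two points in the same component of the current graph have $F$-orbits which are connected in $\Lambda$ by the links used so far.
Let $(u,v)\in L_c$ be the next link, and let $u'=h_c^{-1}(v)\in[v]$.
By Claim \ref{claim:acyclic}, $u$ and $u'$ lie in different components.
The step deletes the $c$-edges from $u$ to $h_c(u)$ and from $u'$ to $h_c(u')$, which cuts two trees into four.
It then inserts edges from $u$ to $h_c(u')$ and from $u'$ to $h_c(u)$, which join these four trees in two pairs.
So no cycle is created.
\hfill$\square$(Claim \ref{claim:forest})

\medskip
By Claim \ref{claim:forest}, all fixed points of the word $w$ in the $g'_c$ lie in $Z$.
Each $g'_c$ differs from $g_c$ at fewer than $\mu$ points, so the same is true of this word and $g_w$.
\end{proof}

\begin{lemma}\label{lem:maximal}
If $z$ is a permutation of $\Omega$ and the group generated by $H\cup\{z\}$ is cofinitary, then $z\in H$.
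\end{lemma}

\begin{proof}
It is enough to find an element of $H$ which agrees with $z$ at $\mu$ many points.
In Cases I--III, $g_z$ is such an element.

We show that Case IV does not occur.
Let $\gamma\in C$ and $(\beta,\beta')=(\beta_\gamma,\beta'_\gamma)$.
Then $zg_z(x_\beta)=z(x_{\beta'})=y_{\beta'}$ and $g_zz(x_\beta)=g_z(y_\beta)$.
If $\gamma>0$, then $g_z(y_\beta)=y_{\beta'}$.
If $\gamma=0$, then $g_z(y_\beta)=h_z(y_\beta)$ has level $\beta$, so it differs from $y_{\beta'}$.
Thus the commutator $(zg_z)^{-1}g_zz$ has $\mu$ many fixed points and is not the identity, contrary to the assumption.

Now suppose that $z$ falls under Case V.
Since Case I fails, Fodor's lemma gives a club of $\beta$ with $\lev(y_\beta)\geq\beta$.
Since Case III fails, some $\sigma$ is not active, and then $O$ contains the intersection of this club with $D_{z\rs\sigma}$.
So $O$ is stationary.

Since Case IV fails, there is $\gamma$ with no $\gamma$-fork.
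Since Case II fails, $|R_\gamma|<\mu$.
Hence there is a stationary $S\subseteq O\setminus\gamma$ such that the points $y_\beta$, $\beta\in S$, have the same signs $\epsilon_0,\dots,\epsilon_{n-1}$ and the same sequence of labels after restriction to $\gamma$.
For each $i<n$ their $i$-th labels are pairwise compatible, because there is no $\gamma$-fork.
The lengths of these labels are unbounded in $\mu$, so their union is some $c_i\in\mu^\mu$.
Let $w=c_{n-1}^{\epsilon_{n-1}}\cdots c_0^{\epsilon_0}$.
By Lemma \ref{lem:base} (3),
\[ z(x_\beta)=h_w(x_\beta)\quad\text{for all }\beta\in S. \]
If $c_i=z$, then $c_i$ touches no block, as $L_z=\emptyset$.
If $c_i\neq z$, then by Lemma \ref{lem:touch} (2) it touches $\Omega_{z\rs\beta}$ only for nonstationarily many $\beta$.
Therefore $g_w(x_\beta)=h_w(x_\beta)=z(x_\beta)$ for stationarily many $\beta\in S$.
\end{proof}

\begin{lemma}\label{lem:Hborel}
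$H$ is $\mu$-Borel.
\end{lemma}

\begin{proof}
Expand $(\mathcal{H}_\mu,\in)$ by predicates for $\ell$, for $\langle D_s\mid s\in\mu^{<\mu}\rangle$ and for the identification of $\Omega$ with $\mu$.
Over this structure, $L_z$ and $g_z$ are first order definable from $z$, uniformly in $z$.

Let $f=g_w$, where $w=c_{n-1}^{\epsilon_{n-1}}\cdots c_0^{\epsilon_0}$ is reduced.
By Lemma \ref{lem:touch} (1), for all sufficiently large $\beta$ we have $f(r_s)=h_w(r_s)$ for all but finitely many $s$ of length $\beta$.
By Lemma \ref{lem:base} (4), $c_i(\xi)=\eta$ therefore holds if and only if
\begin{quote}
for all sufficiently large $\beta$ and all but finitely many $s$ of length $\beta$, the $i$-th label of $f(r_s)$ takes the value $\eta$ at $\xi$.
\end{quote}
For fixed $n$ and $\epsilon_0,\dots,\epsilon_{n-1}$, consider the set of all $f\in\mu^\mu$ for which this condition defines functions $c_0,\dots,c_{n-1}\in\mu^\mu$ satisfying $f=g_{c_{n-1}}^{\epsilon_{n-1}}\cdots g_{c_0}^{\epsilon_0}$.
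This set is $\mu$-Borel by Lemma \ref{lem:borel}, and $H$ is the union of these countably many sets.
\end{proof}

Theorems \ref{thm:global} and \ref{thm:mcg} together separate the two notions at every regular uncountable cardinal.

\begin{cor}
If $\ZFC$ is consistent, then so is $\ZFC+\GCH$ together with the following statement.
For every regular uncountable $\mu$, there is a $\mu$-Borel maximal cofinitary group, and there is no analytic maximal eventually different family in $\mu^\mu$.
\end{cor}

\end{document}
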